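\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{High transitivity of acylindrically hyperbolic groups\\ via Klein combination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hull and Osin that a countable acylindrically hyperbolic group has a highly transitive action whose kernel is finite. The proof is a ping-pong argument on the Gromov boundary, supported by three inequalities for Gromov products. It uses neither hyperbolically embedded subgroups nor small cancellation theory. With one more estimate, it also applies to every countable group with a general type action on a hyperbolic space that is topologically free on the limit set.
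\end{abstract}

\tableofcontents

\section{Introduction}

An action of a group on an infinite set $\Omega$ is \emph{highly transitive} if every bijection between two finite subsets of $\Omega$ is induced by an element of the group. A group with a faithful action of this kind is itself called \emph{highly transitive}. This property was established for non-abelian free groups by McDonough \cite{McD}, for hyperbolic surface groups by Kitroser \cite{Kit}, for non-elementary hyperbolic groups with no non-trivial finite normal subgroup by Chaynikov \cite{Cha}, and for $Out(F_n)$, $n\ge 4$, by Garion and Glasner \cite{GG}.

Hull and Osin found a common source for these results. An isometric action of $G$ on a metric space $(S,\d)$ is \emph{acylindrical} if to each $\e>0$ there correspond $R,M>0$ such that any two points at distance at least $R$ are both moved by at most $\e$ by no more than $M$ elements of $G$. One calls $G$ \emph{acylindrically hyperbolic} if it acts in this way, with unbounded orbits, on a geodesic hyperbolic space and is not virtually cyclic. Our purpose is to give an elementary proof of their theorem.

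\begin{thm}[{\cite[Theorem 1.2]{HO}}]\label{main}
Let $G$ be a countable acylindrically hyperbolic group. Then $G$ has a highly transitive action whose kernel is finite. Consequently, $G$ is highly transitive if it has no non-trivial finite normal subgroup.
\end{thm}

Hull and Osin build a point stabilizer as an increasing union of subgroups, adding at each step generators that force one tuple of cosets to be a translate of another. They trace this scheme to \cite{BO,Cha}, and we use it too. The difficulty is to find a property of subgroups that survives each step and makes the next one possible. In \cite{HO} this property is, essentially, being elliptic for some non-elementary acylindrical action on a hyperbolic Cayley graph. To preserve it, one passes to $G\ast\mathbb Z$, constructs a new hyperbolic space using hyperbolically embedded subgroups \cite{DGO,Osi}, and returns to $G$ by a small cancellation quotient \cite{Hul}. The Baire category version in \cite{GLS} relies on the same inductive step. Related combination theorems for convex cocompact subgroups are proved by means of random walks in \cite{AH,HMO}.

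We keep the space fixed and ask only that the subgroup have a \emph{wandering set} at infinity, that is, a non-empty open set disjoint from its translates by the non-trivial elements of the subgroup. For an acylindrical action, one wandering set already gives room for any finite number of cosets (Proposition \ref{room}). The inductive step is then an instance of Klein's combination argument and involves no estimates. Apart from the basic properties of the Gromov boundary, we quote only the existence of two independent loxodromic elements (Theorem \ref{gt}).

The closest earlier work is that of Gelander, Glasner and Soifer \cite{GGS}. The idea of carrying out the Hull--Osin scheme by boundary dynamics instead of small cancellation is theirs; they use it for unbounded subgroups of $SL_2(k)$, where $k$ is a local field. Proposition \ref{room} is modelled on the classical fact that the domain of discontinuity of a Kleinian group is empty or dense \cite{Mas}. The analogy between acylindrical actions and convergence actions is developed in \cite{Sun}. Lemmas \ref{prox} and \ref{free} are known (see \cite{AD,Ryb}), and we include their short proofs.

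The method also works without acylindricity. An action on a hyperbolic space is of \emph{general type} if the group contains two independent loxodromic elements. An action on a topological space is \emph{topologically free} if no non-trivial element fixes a non-empty open set pointwise.

\begin{thm}\label{general}
Suppose that a countable group $G$ has a general type action on a geodesic hyperbolic space, and that the induced action on the limit set of $G$ is topologically free. Then $G$ is highly transitive.
\end{thm}

For trees this is due to Fima, Le Ma\^itre, Moon and Stalder \cite{FLMS}, and for subgroups of $SL_2(k)$ it is proved in \cite{GGS}. We are not aware of an earlier proof in general. Theorem \ref{general} complements a result of Rybak \cite{Ryb}: if a general type action is faithful but not topologically free on the limit set, then the group has no faithful $4$-transitive action.

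Section 2 contains all the geometry needed for Theorem \ref{main}, whose proof is completed in Section 3. Section 4, on which Theorem \ref{main} does not depend, proves Theorem \ref{general}. We close with a question in Section 5.

\section{Preliminaries on boundary actions}

\paragraph{2.1. Gromov products.}
Let $G$ act by isometries on a geodesic hyperbolic space $S$. Fix $o\in S$ and write
$$
|g|=\d(o,go),\qquad (x|y)=\tfrac12\big(\d(o,x)+\d(o,y)-\d(x,y)\big).
$$
By hyperbolicity, there is $\delta_0>0$ such that $(x|z)\ge\min\{(x|y),(y|z)\}-\delta_0$ for all $x,y,z\in S$.

We use the following standard facts about the Gromov boundary $\partial S$; see \cite[Section 5]{Vai} or \cite[Section 3.4]{DSU}. For $x,y\in S\cup\partial S$, one defines $(x|y)$ as the infimum of $\liminf (x_n|y_n)$ over sequences in $S$ converging to $x$ and $y$. For any such sequences, all limit points of $(x_n|y_n)$ lie between $(x|y)$ and $(x|y)+2\delta_0$. The product $(x|y)$ is infinite exactly when $x=y\in\partial S$. The sets $\{y : (y|x)>r\}$, $r>0$, form a base of neighborhoods of $x\in\partial S$. The space $S\cup\partial S$ is Hausdorff, and $G$ acts on it by homeomorphisms.

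Put $\delta=4\delta_0$. For all $x,y,z\in S\cup\partial S$ and $g\in G$ we have
\begin{gather}
(x|z)\ge\min\{(x|y),(y|z)\}-\delta,\label{hyp}\\
(gx|go)+(x|g^{-1}o)\ge |g|-\delta,\label{sum}\\
(gx|gy)\ge (x|y)-|g|.\label{lip}
\end{gather}
Indeed, for points of $S$ the left side of (\ref{sum}) equals $|g|$, and (\ref{lip}) follows from the triangle inequality. The general case is obtained by passing to the limit. We often use (\ref{hyp}) in the following form:
\begin{equation}\label{near}
\text{if }\ (x|z)\le C\ \text{ and }\ (y|x)>C+\delta,\ \text{ then }\ (y|z)\le C+\delta.
\end{equation}

\paragraph{2.2. Loxodromic elements.}
An element $f\in G$ is \emph{loxodromic} if $n\mapsto f^no$ is a quasi-isometric embedding of $\mathbb Z$. In this case $f^no$ and $f^{-n}o$ converge, as $n\to\infty$, to distinct points $f^+,f^-\in\partial S$ fixed by $f$. Two loxodromic elements are \emph{independent} if these pairs of points are disjoint. The next statement is part of Osin's classification of acylindrical actions.

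\begin{thm}[{\cite[Theorem 1.1]{Osi}}]\label{gt}
If a group that is not virtually cyclic acts acylindrically and with unbounded orbits on a hyperbolic space, then the action is of general type.
\end{thm}

For the rest of this section we assume that the action of $G$ is of general type. We work with the $G$-invariant subspace
$$
X=\{f^+,f^- : f\in G\text{ is loxodromic}\}\subseteq\partial S .
$$

Let $f$ be loxodromic and let $U,V\subseteq X$ be neighborhoods of $f^-$ and $f^+$, respectively. There is $C$ such that $(x|f^-)\le C$ for all $x\in X\setminus U$. By (\ref{near}), for all large $n$,
\begin{equation}\label{far}
(x|f^{-n}o)\le C+\delta\quad\text{for all }x\in X\setminus U.
\end{equation}
Hence $(f^nx|f^no)\to\infty$ by (\ref{sum}), and so $(f^nx|f^+)\to\infty$ by (\ref{hyp}), uniformly in $x\in X\setminus U$. This is the familiar \emph{north--south dynamics}: $f^n(X\setminus U)\subseteq V$ for all large $n$. In particular, $f$ fixes no point of $X$ other than $f^{\pm}$.

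\begin{lem}\label{prox}
The space $X$ has no isolated points. For any non-empty open sets $U,V\subseteq X$, there is $t\in G$ such that $t(X\setminus U)\subseteq V$.
\end{lem}

\begin{proof}
Every point of $X$ has the form $f^+$. Since $|X|\ge 4$, there is $x\in X\setminus\{f^\pm\}$, and the points $f^nx\ne f^+$ converge to $f^+$.

Choose loxodromic elements $f,g$ with $f^-\in U$ and $g^+\in V$. Two independent loxodromic elements cannot both fix $f^+$, so $cf^+\ne g^-$ for some $c\in G$. Take neighborhoods $W$ of $f^+$ and $W'$ of $g^-$ with $cW\cap W'=\emptyset$. For large $n$ we have $f^n(X\setminus U)\subseteq W$ and $g^n(X\setminus W')\subseteq V$, so $t=g^ncf^n$ works.
\end{proof}

\paragraph{2.3. Limit sets.}
The \emph{limit set} $\Lambda(P)$ of a subset $P\subseteq G$ consists of the points of $\partial S$ that are limits of sequences in $Po$. Let
$$
O(P)=X\setminus\Lambda(P)=\Big\{x\in X : \sup_{p\in P}\,(x|po)<\infty\Big\}.
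$$
This set is open in $X$ by (\ref{near}). Since $\d(pbo,po)=|b|$, we have $O(aPb)=aO(P)$ for all $a,b\in G$.

\begin{lem}\label{conv}
Suppose that $g_n\in G$ and $g_no\to x\in\partial S$. Then for any distinct $u,v\in X$, there are $u_n\in\{u,v\}$ such that $g_nu_n\to x$.
\end{lem}

\begin{proof}
By (\ref{hyp}), some $u_n\in\{u,v\}$ satisfies $(u_n|g_n^{-1}o)\le (u|v)+\delta$. Since $|g_n|\to\infty$, we get $(g_nu_n|g_no)\to\infty$ from (\ref{sum}), and then $(g_nu_n|x)\to\infty$ from (\ref{hyp}).
\end{proof}

The definition of acylindricity enters our arguments only through part (b) of the next lemma.

\begin{lem}\label{return}
Let $P=P^{-1}\subseteq G$ and $x\in O(P)$.
\begin{enumerate}
\item[(a)] There are $D>0$ and an open neighborhood $V\subseteq X$ of $x$ such that $(y|po)\le D$ for all $y\in V$ and $p\in P$, and $|p|\le D$ for all $p\in P$ with $pV\cap V\ne\emptyset$.
\item[(b)] If the action on $S$ is acylindrical, then $V$ can be chosen so that $pV\cap V\neq\emptyset$ for only finitely many $p\in P$.
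\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $C=\sup_{p\in P}(x|po)$ and $D=2C+3\delta$. Choose $V$ so that $(y|x)>C+\delta$ for all $y\in V$. By (\ref{near}), $(y|po)\le C+\delta$ for all $y\in V$ and $p\in P$. If $p\in P$ and $y,py\in V$, then (\ref{sum}) gives
$$
|p|\le (py|po)+(y|p^{-1}o)+\delta\le D.
$$

(b) Let $R$ be the constant given by acylindricity for $\e=3D+6\delta$. Choose $w\in S$ with $(w|x)\ge R$, and let $s$ be the point at distance $R$ from $o$ on a geodesic from $o$ to $w$. Then $(s|w)=R$, so $(s|x)\ge R-\delta$. Shrink $V$ so that $(y|x)\ge R$ for all $y\in V$. By (\ref{hyp}), $(s|y)\ge R-2\delta$ for all $y\in V$.

Suppose that $p\in P$ and $y,py\in V$. Then $|p|\le D$ and $(s|py)\ge R-2\delta$, while $(ps|py)\ge R-2\delta-D$ by (\ref{lip}). Hence $(s|ps)\ge R-3\delta-D$, and
$$
\d(s,ps)=\d(o,s)+\d(o,ps)-2(s|ps)\le R+(R+D)-2(R-3\delta-D)=\e .
$$
Thus $p$ moves both $o$ and $s$ by at most $\e$. Only finitely many elements do so.
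\end{proof}

\paragraph{2.4. Discontinuous subgroups.}
In this subsection the action on $S$ is also assumed to be acylindrical. Let $N$ be the kernel of the action of $G$ on $X$.

\begin{lem}\label{free}
The group $N$ is finite, and $G/N$ acts topologically freely on $X$.
\end{lem}

\begin{proof}
Let $F\le G$ be the pointwise stabilizer of a non-empty open set $U\subseteq X$, and choose distinct $x,u,v\in U$. Since $F$ fixes $u$ and $v$, Lemma \ref{conv} shows that $x\in O(F)$. Since $F$ fixes $x$, it is finite by Lemma \ref{return}(b). In particular, $N$ is finite.

Suppose that there is $c\in F\setminus N$. Choose pairwise disjoint non-empty open sets $V_0,V_1,V_2,\ldots$ in $X$, and elements $t_i$ with $t_i(X\setminus U)\subseteq V_i$. The conjugate $t_ict_i^{-1}$ moves some point of $V_i$ and no point outside $V_i$. Hence these conjugates, for $i\ge1$, are pairwise distinct and fix $V_0$ pointwise. This contradicts the first paragraph applied to $V_0$.
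\end{proof}

\begin{defn}
Let a group $Q$ act by homeomorphisms on a topological space. A non-empty open set $U$ is \emph{wandering} for a subset $P\subseteq Q$ if $pU\cap U=\emptyset$ for all $p\in P\setminus\{1\}$. A subgroup of $Q$ is \emph{discontinuous} if it has a wandering set.
\end{defn}

\begin{prop}\label{room}
Consider the action of $G/N$ on $X$. If $\bar H\le G/N$ is discontinuous and $\bar A\subseteq G/N$ is finite, then $\bar A^{-1}\bar H\bar A$ has a wandering set.
\end{prop}

\begin{proof}
Let $H$ and $A$ be the preimages of $\bar H$ and $\bar A$ in $G$; the set $A$ is finite. Let $W$ be wandering for $\bar H$. Suppose that $x\in X\setminus O(H)$. Applying Lemma \ref{conv} to two points of $W$, we find $h_n\in H$ and $u_n\in W$ such that $|h_n|\to\infty$ and $h_nu_n\to x$. For large $n$ we have $h_n\notin N$, and therefore $h_nu_n\notin W$. It follows that $x$ lies in the closure of $HW$ but not in $W$.

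The second conclusion shows that $W\subseteq O(H)$, and hence $HW\subseteq O(H)$. The first now shows that the open set $O(H)$ is dense in $X$.

Let $P=A^{-1}HA$. Then $P=P^{-1}$, and $O(P)=\bigcap_{a\in A}a^{-1}O(H)$ is non-empty, being a finite intersection of dense open sets. By Lemma \ref{return}(b), there is a non-empty open set $V$ such that only finitely many elements $p\in P\setminus N$ satisfy $pV\cap V\ne\emptyset$. By Lemma \ref{free}, the fixed point set of each of them is closed and nowhere dense, so some $y\in V$ is moved by all of them. A sufficiently small open neighborhood $U\subseteq V$ of $y$ then satisfies $pU\cap U=\emptyset$ for all $p\in P\setminus N$.
\end{proof}

\section{Highly transitive actions from ping-pong}

\paragraph{3.1. Outline of the proof.}
No more geometry is needed. We deduce Theorem \ref{main} from the following criterion.

\begin{thm}\label{crit}
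Let a countably infinite group $Q$ act by homeomorphisms on a non-empty Hausdorff space $X$ without isolated points. Assume the following.
\begin{enumerate}
\item[\rm (P)] For any non-empty open $U,V\subseteq X$, there is $t\in Q$ with $t(X\setminus U)\subseteq V$.
\item[\rm (W)] If $H\le Q$ is discontinuous and $A\subseteq Q$ is finite, then $A^{-1}HA$ has a wandering set.
\end{enumerate}
Then $Q$ is highly transitive.
\end{thm}

We let $Q$ act on right cosets by right multiplication. A subset $A\subseteq Q$ is \emph{$H$-separated} if the cosets $Ha$, $a\in A$, are pairwise distinct. Starting from the trivial subgroup, we alternate two operations on a discontinuous subgroup $H$ and a finite $H$-separated set $A$. First we enlarge $A$ so that it represents more cosets. Then we enlarge $H$, keeping $A$ separated, until every permutation of these cosets is induced by an element of $Q$. The union of the resulting subgroups is the required point stabilizer.

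\paragraph{3.2. The inductive step.}
Assume the hypotheses of Theorem \ref{crit}.

\begin{prop}\label{step}
Let $H\le Q$ be discontinuous, let $A$ be a non-empty finite $H$-separated set, and let $\sigma$ be a permutation of $A$. Then there are $t\in Q$ and a discontinuous subgroup $K\ge H$ such that $A$ is $K$-separated and $Kat=K\sigma(a)$ for all $a\in A$.
\end{prop}

\begin{proof}
By (W), the set $P=A^{-1}HA$ has a wandering set $U$. Choose pairwise disjoint non-empty open sets $U_{-1},U_0,U_1\subseteq U$. By (P), there is $t\in Q$ with $t(X\setminus U_{-1})\subseteq U_1$. Taking complements, we see that
\begin{equation}\label{pp}
t^{e}(X\setminus U_{-e})\subseteq U_{e}\qquad\text{for }e=\pm1 .
\end{equation}
Let $K$ be generated by $H$ and the elements $r_a=at\sigma(a)^{-1}$, $a\in A$. Clearly $Kat=K\sigma(a)$. We claim that
\begin{equation}\label{claim}
b^{-1}ka\,U_0\cap U_0=\emptyset\qquad\text{for all }k\in K\setminus H\text{ and }a,b\in A.
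\end{equation}

Write $k=h_0r_{a_1}^{e_1}h_1\cdots r_{a_n}^{e_n}h_n$, where $h_i\in H$, $a_i\in A$, $e_i=\pm1$, and $n\ge1$ is as small as possible. Substituting the definition of $r_{a_i}$ gives
\begin{equation}\label{word}
b^{-1}ka=p_0t^{e_1}p_1\cdots t^{e_n}p_n,\qquad p_i\in P.
\end{equation}
If $1\le i<n$ and $e_{i+1}=-e_i$, then $p_i\ne1$. Indeed, in this case $p_i$ is $a_i^{-1}h_ia_{i+1}$ or $\sigma(a_i)^{-1}h_i\sigma(a_{i+1})$. As $A$ is $H$-separated, $p_i=1$ would force $a_i=a_{i+1}$ and $h_i=1$, contrary to the minimality of $n$.

Take any $x_n\in U_0$, define $x_{i-1}=t^{e_i}p_ix_i$ for $i=n,\ldots,1$, and put $e_0=e_{n+1}=0$. We show by descending induction on $i=n,\ldots,0$ that
\begin{equation}\label{orbit}
x_i\in U_{e_{i+1}}\quad\text{and}\quad p_ix_i\notin U_{-e_i}.
\end{equation}
The first assertion holds for $i=n$ by the choice of $x_n$, and for $i<n$ it follows from (\ref{pp}) and the second assertion for $i+1$. For the second assertion, if $p_i\ne1$, then $p_ix_i\notin U$ because $U$ is wandering for $P$. If $p_i=1$, then $e_{i+1}\ne-e_i$, so $p_ix_i=x_i\notin U_{-e_i}$. For $i=0$ we obtain $b^{-1}ka\,x_n=p_0x_0\notin U_0$, which proves (\ref{claim}).

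Fix $a\in A$. The set $aU_0$ is wandering for $H$, since $a^{-1}Ha\subseteq P$. By (\ref{claim}) it is wandering for $K$, so $K$ is discontinuous. Finally, if $ka=b$ with $k\in K$ and $a,b\in A$, then $k\in H$ by (\ref{claim}), and hence $a=b$.
\end{proof}

\paragraph{3.3. Proof of Theorem \ref{main}.}
We first iterate the inductive step to prove the criterion.

\begin{proof}[Proof of Theorem \ref{crit}]
Let $Q\setminus\{1\}=\{g_1,g_2,\ldots\}$. We construct discontinuous subgroups $\{1\}=H_0\le H_1\le\cdots$ and finite sets $\{1\}=A_0\subseteq A_1\subseteq\cdots$ such that, for every $n\ge 1$:
\begin{enumerate}
\item[(a)] $A_n$ is $H_n$-separated and $g_n\in H_nA_n$;
\item[(b)] $H_nag_n=H_nb$ for some distinct $a,b\in A_n$;
\item[(c)] every permutation of the cosets $H_na$, $a\in A_n$, is induced by an element of $Q$.
\end{enumerate}

Suppose that $H=H_{n-1}$ and $A_{n-1}$ have been constructed, and let $W$ be wandering for $H$. Pick $x\in X$ and a non-empty open set $U$ containing neither $x$ nor $g_nx$. By (P), there is $c\in Q$ with $c(X\setminus U)\subseteq W$. The non-trivial element $cg_nc^{-1}$ takes $cx\in W$ to $cg_nx\in W$, so it does not belong to $H$. Thus $Hc\ne Hcg_n$. Enlarge $A_{n-1}$ to a finite $H$-separated set $A_n$ that represents the cosets $Hg_n$, $Hc$ and $Hcg_n$. Now apply Proposition \ref{step} successively, once for each permutation of $A_n$, and let $H_n$ be the last subgroup obtained. An equality of cosets persists when the subgroup is enlarged, so (a)--(c) hold.

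Let $H_\infty=\bigcup_n H_n$ and $\Omega=H_\infty\backslash Q$. By (a), the set $\bigcup_n A_n$ contains exactly one element of each coset of $H_\infty$. By (b), each $g_n$ moves a point of $\Omega$. Hence the action is faithful and $\Omega$ is infinite. Any two finite subsets of $\Omega$ are contained in $\{H_\infty a : a\in A_n\}$ for some $n$. A bijection between them extends to a permutation of this set, which is induced by an element of $Q$ by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ act on $S$ as in the definition of acylindrical hyperbolicity. By Theorem \ref{gt} the action is of general type, so Section 2 applies. The normal subgroup $N$ is finite by Lemma \ref{free}, and $Q=G/N$ is countably infinite. By Lemma \ref{prox} and Proposition \ref{room}, the action of $Q$ on $X$ satisfies the hypotheses of Theorem \ref{crit}. Hence $Q$ has a faithful highly transitive action, and the corresponding action of $G$ has kernel $N$.
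\end{proof}

\section{Actions that are not acylindrical}

Without acylindricity, we carry one more condition through the induction. Call a subset $P\subseteq G$ \emph{proper} if $\{p\in P : |p|\le r\}$ is finite for every $r$.

\begin{proof}[Proof of Theorem \ref{general}]
Define $X$ as in Section 2. It is dense in $\Lambda(G)$ by Lemma \ref{conv}, so $G$ acts topologically freely on $X$; in particular $N=\{1\}$. Condition (P) holds by Lemma \ref{prox}. The proof of Theorem \ref{crit} starts from the trivial subgroup and uses (W) only through Proposition \ref{step}. It therefore suffices to prove that proposition for proper $H$, with the additional conclusion that $K$ is proper.

Let $H$ be proper and discontinuous, and let $A$ be a non-empty finite $H$-separated set. Then $P=A^{-1}HA$ is proper, so the neighborhood $V$ given by Lemma \ref{return}(a) already satisfies the conclusion of part (b). Hence the proof of Proposition \ref{room} applies. It gives a wandering set $U$ for $P$ and a constant $D$ such that $(y|po)\le D$ for all $y\in U$ and $p\in P$.

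Put $\beta(g,x)=|g|-2(x|g^{-1}o)$, so that $\beta(g,x)\le|g|$. For $x\in S$ this number equals $\d(o,gx)-\d(o,x)$, whence $\beta(gh,x)=\beta(g,hx)+\beta(h,x)$. Passing to the limit, we obtain
\begin{equation}\label{coc}
\beta(gh,x)\ge\beta(g,hx)+\beta(h,x)-2\delta\qquad\text{for all }x\in X.
\end{equation}
Note that $\beta(p,y)\ge|p|-2D$ for $p\in P$ and $y\in U$.

By (P), any loxodromic element has a conjugate $f$ with $f^\pm\in U$. Choose the sets in the proof of Proposition \ref{step} so that $f^+\in U_1$ and $f^-\in U_{-1}$, and take $t=f^m$. For large $m$, north--south dynamics gives (\ref{pp}), and (\ref{far}) applied to $f$ and $f^{-1}$ gives
$$
\beta(t^e,y)\ge 2D+4\delta+1\qquad\text{for }e=\pm1\text{ and }y\in X\setminus U_{-e}.
$$
Define $K$ as before. Fix $a\in A$, let $k\in K\setminus H$, and write $a^{-1}ka$ in the form (\ref{word}). By (\ref{orbit}), when this product is applied to $x_n\in U_0$, each factor $p_i$ acts on a point of $U$ and each factor $t^{e_i}$ acts on a point outside $U_{-e_i}$. Using (\ref{coc}) $2n$ times, we get
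$$
|a^{-1}ka|\ge\sum_{i=0}^n(|p_i|-2D)+n(2D+4\delta+1)-4n\delta=\sum_{i=0}^n|p_i|+n-2D.
$$
A bound on $|k|$ therefore bounds $n$ and all $|p_i|$. Since $P$ is proper, it leaves only finitely many possibilities for $k$. As $H$ is proper too, $K$ is proper.
\end{proof}

\section{An open question}

Hyperbolicity was used above only to verify (P) and (W), the latter for a suitable class of subgroups. We do not know whether topological freeness can replace (W) in general.

\begin{ques}
Let a countable group act topologically freely on a non-empty Hausdorff space without isolated points, and suppose that {\rm (P)} holds. Must the group be highly transitive?
\end{ques}

\end{document}
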